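# Generic rigidity of submanifolds of Riemannian and Finsler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sufficient condition for a generic submanifold of a manifold with an arbitrary Lagrangian to be determined by its induced structure. The condition is a rank test on 2-jets. We verify it for $n$-dimensional submanifolds of every Riemannian, pseudo-Riemannian or Finsler manifold of dimension $N<n(n+1)/2$, with no assumption of symmetry, curvature or analyticity. On a dense open set, any isometric copy of a generic submanifold in a given manifold of dimension at most $N$ then comes from an ambient map that is isometric to infinite order. For analytic pseudo-Riemannian metrics and analytic norms, it comes from a true isometry. An example shows that this last conclusion fails for smooth metrics. We also prove that, for $k\ge3$, a generic sum of fewer than $\binom{n+k-1}{k}$ powers $(df_a)^k$ determines its summands.

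## 1. Introduction

A *Lagrangian* on a manifold $Y$ is a smooth function $L$ on the complement of the zero section in $TY$. We call it *nondegenerate* if its fibrewise Hessian is nonsingular on a dense subset of each tangent space. Pseudo-Riemannian metrics and squares of Finsler metrics are examples. An immersion $f\colon M\to Y$ of an $n$-manifold induces the Lagrangian $f^*L=L\circ df$. The *rigidity problem* asks whether a second immersion $h$, into a manifold $(Y',L')$, with

$$h^*L'=f^*L \tag{1.1}$$

must be the composition of $f$ with an isometry of the ambient spaces.

In the Riemannian case, (1.1) consists of $s=n(n+1)/2$ equations. By the Janet–Cartan theorem, every analytic metric is locally induced from $\mathbb R^s$. Below this dimension the system is overdetermined, and one expects a generic submanifold to be rigid; see [2, 9, 10] for background. The count alone does not prove this. Only $f$ is generic, while $h$ is arbitrary and may be far from $f$.

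The classical results concern spaces of constant curvature and rest on the Gauss equation [4]. The Beez–Killing theorem treats hypersurfaces, and Allendoerfer's theorem [1] reaches codimension $n/3$. Berger, Bryant and Griffiths [2] proved that a general Euclidean submanifold is rigid in codimension at most $n$ when $n\ge 8$. In codimension at most $(n-1)(n-2)/2$, they showed that its isometric embeddings depend only on constants.

In a general Riemannian manifold, the Gauss equation contains the ambient curvature at the unknown tangent plane of $h$. The theorems of Bonnet and Cartan–Ambrose–Hicks type available there, such as [14], take the second fundamental form and the matching of ambient curvatures as hypotheses. In Finsler geometry, even the basic relations between intrinsic and extrinsic geometry differ from the Euclidean ones [3, 8].

In this paper we treat arbitrary ambient spaces. Say that $h$ is *congruent to $f$ to infinite order* at $x$ if there are a neighbourhood $W$ of $x$ and a diffeomorphism $\varphi$, from a neighbourhood of $f(W)$ onto an open subset of $Y'$, such that:

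- $h=\varphi\circ f$ on $W$;
- $\varphi^*L'-L$ vanishes to infinite order at every nonzero vector tangent to $f(W)$.

We call $(Y,L)$ *generically $n$-rigid* if, for every $n$-manifold $M$ and every $(Y',L')$ with $\dim Y'\le\dim Y$, a generic immersion $f\colon M\to Y$ has the following property. Whenever an immersion $h\colon U\to Y'$ of a nonempty open set $U\subset M$ satisfies (1.1), we have $\dim Y'=\dim Y$, and $h$ is congruent to $f$ to infinite order on a dense open subset of $U$.

Our main result is the following.

**Theorem 1.1.** *Let $2\le n\le N=\dim Y$. Then $(Y,L)$ is generically $n$-rigid in each of the following cases.*

| | Lagrangian | Range |
|---|---|---|
| (a) | any nondegenerate $L$ | $N<n(n+1)/2$ |
| (b) | $L=\dot y_1^k+\dots+\dot y_N^k$ on $\mathbb R^N$, $k\ge3$ | $N<\binom{n+k-1}{k}$ |

For metrics, the conclusion extends to all of $U$.

**Corollary 1.2.** *Let $(Y,G)$ and $(Y',G')$ be pseudo-Riemannian manifolds with $\dim Y'\le\dim Y<n(n+1)/2$, and let $f\colon M\to Y$ be a generic immersion. Let $h\colon U\to Y'$ be an immersion with $h^*G'=f^*G$.*

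1. *There is a parallel isometric isomorphism $\Psi\colon f^*TY|_U\to h^*TY'$ with $\Psi\,df=dh$. It carries the curvature tensor of $G$, and all its covariant derivatives, to those of $G'$.*
2. *If both metrics are analytic, then near every point of $U$ we have $h=\varphi\circ f$ for a local isometry $\varphi$.*
3. *If, moreover, $U$ is connected and both ambient manifolds are connected, simply connected and geodesically complete, then $h=\varphi\circ f$ for a global isometry $\varphi$.*

For instance, in an analytic four-dimensional spacetime without local symmetries, the position of a generic spacelike hypersurface is determined by its intrinsic geometry.

The second corollary concerns normed spaces and sums of powers of exact $1$-forms. For the existence problem for such sums, see [9, 10].

**Corollary 1.3.** *Let $f\colon M\to\mathbb R^N$ be a generic immersion. Let $h\colon U\to\mathbb R^{N'}$ be an immersion of a connected open set, with $N'\le N$.*

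1. *Suppose that $N<n(n+1)/2$ and that the two spaces carry given norms, analytic away from $0$. If $f$ and $h$ induce the same Finsler metric, then they differ by an affine isometry.*
2. *Suppose that $k\ge3$ and $N<\binom{n+k-1}{k}$. If $\sum_b(dh_b)^k=\sum_a(df_a)^k$, then $N'=N$ and, after reordering, $h_a=\varepsilon_af_a+c_a$ for constants $c_a$ and $\varepsilon_a$ with $\varepsilon_a^k=1$.*

For even $k$, the second part says that generic submanifolds of $\ell_k^N$ are rigid whenever the equations outnumber the unknown functions.

The proof uses the principle that a second solution must share the tangent space of a generic first one, so that uniqueness can be certified by a rank condition. In finite dimensions, this principle underlies Connelly's stress criterion for frameworks [7]. It also underlies the contact locus criteria for tensors of Chiantini and Ottaviani [5] and of Chiantini, Ottaviani and Vannieuwenhoven [6]. We also use the standard calculus of evolutionary vector fields [13, Chapter 5].

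Section 2 states and proves the sufficient condition. Section 3 verifies it and proves Theorem 1.1. Section 4 contains the proofs of the corollaries and the smooth counterexample, and Section 5 lists some open questions.

**Notational conventions.** Manifolds are second countable, maps are $C^\infty$, and $n\ge2$. *Generic* means belonging to a residual set in the Whitney topology, which has the Baire property [11]. This set may depend on $(Y',L')$, but not on $U$ or $h$. We put

$$N=\dim Y,\qquad N'=\dim Y',\qquad s=\tbinom{n+1}{2},\qquad b_m=\tbinom{n+m}{n}.$$

Thus $b_m$ is the dimension of the space of $m$-jets of a function, and $b_{m+k}/b_m\to1$ for fixed $k$. Tangent vectors to $M$ are denoted by $\xi$, and $\mathcal F=C^\infty(\mathbb R^n\setminus0)$ is the space of functions of $\xi$. The variable in the symbol of a differential operator is $\eta$.

## 2. A sufficient condition for generic rigidity

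We work in fixed countable atlases. A 2-jet of an immersion is a triple $(y,\ell,A)$ consisting of its value, its first derivative and its second derivative. Let $B_\xi=L_{\dot y\dot y}(y,\ell\xi)$. Define linear maps $p,e\colon\mathbb R^N\to\mathcal F$ by

$$p(v)=L_{\dot y}\cdot v,\qquad e(v)=B_\xi\big(v,A(\xi,\xi)\big)+L_{\dot yy}(v,\ell\xi)-L_y\cdot v,$$

where the derivatives of $L$ are evaluated at $(y,\ell\xi)$. These are the momentum and the Euler–Lagrange expression of the curve $t\mapsto f(x+t\xi)$. Put $\Theta=(p,e)$ and $E=\ker p$. A subscript $f$ or $h$ indicates the immersion along which an object is taken.

The linearization of $f\mapsto f^*L$ in the direction $v=v(x)$ is

$$T_fv=\sum_i\xi_i\,\partial_i\big(p_f(v)\big)-e_f(v). \tag{2.1}$$

Choose a complement $C$ of $E$. We call the 2-jet *regular* if the following conditions hold.

**(R0)** The dimension of $E$ is constant near the jet.

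**(R1)** For all $\eta\in\mathbb C^n$ outside an algebraic set of codimension at least two, the map

$$\sigma_\eta\colon(C\oplus E)\otimes\mathbb C\to\mathcal F\otimes\mathbb C,\qquad (v,w)\mapsto\langle\eta,\xi\rangle\,p(v)-e(w),$$

is injective.

**(R2)** The only $w_1,\dots,w_n\in E$ with $\xi_1e(w_j)=\xi_je(w_1)$ for all $j$ are $w_1=\dots=w_n=0$.

At a given jet, all the functions involved lie in a finite-dimensional space, so (R1) and (R2) are rank conditions on finite matrices. Linear independence in $\mathcal F$ is always detected by finitely many rational values of $\xi$. We use this without further comment to replace $\mathcal F$-valued operators by operators with finitely many components.

Regularity is an open condition. This is clear for (R0) and (R2). In (R1), the exceptional $\eta$ form an algebraic cone. It has codimension at least two exactly when some 2-plane meets it only at $0$. This persists at nearby jets, by compactness of the unit sphere of that plane.

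**Proposition 2.1.** *If the regular 2-jets are dense among the 2-jets of immersions of $\mathbb R^n$, in each chart of $Y$, then $(Y,L)$ is generically $n$-rigid.*

The rest of this section is the proof.

### 2.1. General immersions

We need a smooth substitute for Terracini's lemma.

**Lemma 2.2.** *Let $F(a,b)$ be a smooth map from an open subset of $\mathbb R^\alpha\times\mathbb R^\beta$ to $\mathbb R^c$. For all $a$ outside a meagre set, and all $b$ with $F(a,b)=0$,*

$$\operatorname{im}dF(a,b)=\operatorname{im}\partial_bF(a,b).$$

*Proof.* For $J\subset\{1,\dots,c\}$, let $S_J$ be the manifold on which the $F_j$, $j\in J$, vanish and have independent differentials. By Sard's theorem, the critical values of the projection $S_J\to\mathbb R^\alpha$ form a null set. This set is $\sigma$-compact, hence meagre.

Let $a$ be a regular value for every $J$, and let $F(a,b)=0$. Choose $J$ so that the $dF_j$, $j\in J$, are a basis of the span of all the $dF_i$ at $(a,b)$. The tangent space of $S_J$ at this point is $\ker dF$, and it projects onto $\mathbb R^\alpha$. This is the assertion. ∎

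For a linear differential operator $T$ defined near $x$, let $r_m(T)$ be the dimension of the space of $m$-jets at $x$ of elements of its image.

**Lemma 2.3.** *Let $T(u_1,\dots,u_q)=\sum_jT_ju_j$, where $T_j$ acts on scalar functions and has order at most $d_j$. Suppose that, for some $\eta$, the order $d_j$ symbols of the $T_j$ at $x$ are linearly independent. Then $r_m(T)\ge q\,b_m$ for all $m$.*

*Proof.* Take $x=0$. Keep $q$ components of $T$ for which the symbol matrix $\sigma(\eta)$ has nonzero determinant. If each $u_j$ is a homogeneous polynomial of degree $i+d_j$, then

$$Tu=\sigma(\partial)u+O(|x|^{i+1}).$$

The map $u\mapsto\sigma(\partial)u$ is onto the $q$-tuples of forms of degree $i$. Indeed, its transpose under the differentiation pairing is multiplication by $\sigma(\eta)^{\mathsf T}$, which is injective. Solving degree by degree gives every $m$-jet of the $q$ components. ∎

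Fix charts of $Y$ and $Y'$, with jet coordinates $y_I$ and $y'_I$ indexed by multi-indices. Let $\mathcal A$ be the smallest family of smooth functions, each defined on an open subset of a finite jet space, such that:

- it contains the rational constants, the jet coordinates, and the functions $L(y,\ell\xi)$ and $L'(y',\ell'\xi)$ for $\xi\in\mathbb Q^n\setminus0$;
- it is closed under sums, products, partial derivatives, and reciprocals taken on nonvanishing sets.

This family is countable and is closed under the total derivatives $D_i$. Apply Lemma 2.2 to every finite tuple from $\mathcal A$, in every jet order in which it is defined. Here $a$ is the jet in $Y$ and $b$ is the jet in $Y'$. We obtain countably many meagre sets of jets in $Y$.

Fix a countable dense set $M_0\subset M$. Call $f$ *general* if, at every point of $M_0$ and in all the chosen charts, its 2-jet is regular and its jets avoid these meagre sets. Taking a jet at a point is a continuous open map, so the general immersions form a residual set.

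From now on, $f$ is general and $h\colon U\to Y'$ satisfies (1.1). A *relation* on an open set $W\subset U$ is an element of $\mathcal A$ that is defined and vanishes at the jets of $(f,h)$ over $W$. The basic relations are

$$F_\xi=L(y,\ell\xi)-L'(y',\ell'\xi).$$

Their linearization is $T_fv-T_hv'$.

**Lemma 2.4.** *Let $T(v,v')$ be the linearization along $(f,h)$ of finitely many relations of order at most $k$, holding near $x\in M_0$. Then*

$$r_m(T)=r_m\big(T(0,\cdot)\big)\le N'b_{m+k}.$$

*In particular, $r_m(T)<(N+1)\,b_m$ for large $m$.*

*Proof.* The total derivatives of order at most $m$ of the relations form a tuple from $\mathcal A$ that vanishes at the jets of $(f,h)$ at $x$. Its differential sends the $(m+k)$-jet of $(v,v')$ to the $m$-jet of $T(v,v')$. Since $f$ is general, the conclusion of Lemma 2.2 applies to this tuple. ∎

### 2.2. Comparing the two linearizations

Near $x\in M_0\cap U$, the 2-jets of $f$ are regular. Choose a smooth frame $v_1,\dots,v_N$ of $\mathbb R^N$ whose last vectors span $E_f$. By (2.1), the operator

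$$u\mapsto T_f(uv_j) \tag{2.2}$$

has one of two forms.

- If $v_j\notin E_f$, it has order $d_j=1$ and symbol $\langle\eta,\xi\rangle p_f(v_j)$.
- If $v_j\in E_f$, it has order $d_j=0$ and symbol $-e_f(v_j)$.

These symbols are the columns of $\sigma_\eta$. Hence (R1) and Lemma 2.3 give

$$r_m(T_f)\ge Nb_m. \tag{2.3}$$

Comparing with Lemma 2.4 for large $m$ yields $N'=N$.

**Lemma 2.5.** *There is a dense open set $U_0\subset U$ near each point of which the 2-jets of $f$ are regular and*

$$\Theta_f=\Theta_h\Psi$$

*for a smooth invertible matrix function $\Psi$. Moreover, $\Theta_h$ is injective there, $T_fv=T_h(\Psi v)$, and $\Psi\,\partial_if=\partial_ih$.*

*Proof.* Work on a small neighbourhood $W$ of a point of $M_0\cap U$, on which the jets of $f$ are regular. We start with an observation at an arbitrary point $x\in M_0\cap W$.

Fix smooth vector functions $v,v'$. Suppose that the operator $u\mapsto T_f(uv)-T_h(uv')$ has order at most $d\in\{0,1\}$, and let $\tau(\eta)$ be its order $d$ symbol at $x$. By Lemmas 2.3 and 2.4, $\tau(\eta)$ and the columns of $\sigma_\eta$ are dependent for all real $\eta$. They are therefore dependent for all complex $\eta$.

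Wherever $\sigma_\eta$ is injective, we can thus write uniquely

$$\tau(\eta)=\langle\eta,\xi\rangle\,p_f(c(\eta))-e_f(w(\eta)), \tag{2.4}$$

with $c(\eta)\in C\otimes\mathbb C$ and $w(\eta)\in E_f\otimes\mathbb C$. By Cramer's rule and (R1), $c$ and $w$ are rational functions that are regular outside a set of codimension two. Hence they are polynomials. By uniqueness, they are real and homogeneous, of degrees $d-1$ and $d$ respectively.

*First take $v=0$ and $d=1$.* Then $c$ is constant and $w=\sum\eta_jw_j$. Equation (2.4) becomes

$$\xi_j\big(p_h(v')+p_f(c)\big)=e_f(w_j),\qquad j=1,\dots,n.$$

By (R2), all the $w_j$ vanish. So $\operatorname{im}p_h\subset\operatorname{im}p_f$ at $x$. Since $M_0$ is dense and $p_f$ has constant rank, this inclusion holds throughout $W$.

*Next, given $v'$, choose a smooth $v$ with $p_f(v)=p_h(v')$ on $W$.* By (2.1), we may take $d=0$, with $\tau=e_h(v')-e_f(v)$. Now $c$ has degree $-1$, so it vanishes, and $\tau\in e_f(E_f)$. Thus $\operatorname{im}\Theta_h\subset\operatorname{im}\Theta_f$ at $x$.

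The map $\Theta_f$ is injective by (R1). By density again, $\Theta_h=\Theta_f\Lambda$ on $W$ for a smooth matrix function $\Lambda$. Then $T_h=T_f\circ\Lambda$ by (2.1).

Suppose that $\Lambda$ were singular on a nonempty open set. On a smaller open set it would have constant rank less than $N$. At a point of $M_0$ in that set we would get $r_m(T_h)\le(N-1)b_{m+1}$. But Lemma 2.4 and (2.3) give $r_m(T_h)\ge Nb_m$, a contradiction for large $m$. So $\Psi=\Lambda^{-1}$ exists on a dense open subset of $W$.

Finally, $T_f(u\,\partial_if)$ and $T_h(u\,\partial_ih)$ both equal the Lie derivative of the Lagrangian (1.1) along $u\,\partial_i$. Hence $z=\Psi\,\partial_if-\partial_ih$ satisfies $T_h(uz)=0$ for all functions $u$. By (2.1), this forces $\Theta_h(z)=0$, so $z=0$. ∎

### 2.3. Constructing the ambient map

Fix a point of $U_0$ and a small neighbourhood $W$ of it. Choose $N$ evaluations of the components of $\Theta_h$, at rational values of $\xi$, whose determinant $\Delta$ does not vanish on $W$. By Cramer's rule, $\Psi$ is the value along $(f,h)$ of a matrix $\psi$ with entries in $\mathcal A$.

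Let $\mathcal B\subset\mathcal A$ be the $\mathbb Q$-algebra generated by the jet coordinates, by $1/\Delta$, and by the functions $L(y,\ell\xi)$ and $L'(y',\ell'\xi)$ together with all their partial derivatives. Let $\mathcal I\subset\mathcal B$ be the ideal of relations on $W$. Write $\widehat{\mathcal B}$ and $\widehat{\mathcal I}$ for the spans of $\mathcal B$ and $\mathcal I$ over $C^\infty(W)$. Both spans are stable under total derivatives.

For $v\in C^\infty(W,\mathbb R^N)$, consider the vector field

$$\delta_v=\sum_I\Big(\partial^Iv\cdot\frac{\partial}{\partial y_I}+D^I(\psi v)\cdot\frac{\partial}{\partial y'_I}\Big).$$

It is a $C^\infty(W)$-linear derivation of $\widehat{\mathcal B}$, and it commutes with total derivatives. For $F\in\mathcal B$, the expression $\delta_vF$ is a linear differential operator in $v$ with coefficients in $\mathcal B$. Along $(f,h)$, it equals the linearization of $F$ applied to $(v,\Psi v)$.

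**Lemma 2.6.** *The derivations $\delta_v$ preserve $\widehat{\mathcal I}$.*

*Proof.* Let $F\in\mathcal I$, with linearization $T^1$. It suffices to show that the operator $v\mapsto T^1(v,\Psi v)$ vanishes on $W$, for then its coefficients lie in $\mathcal I$.

Suppose it does not vanish. For some constant vector $z$, the operator $Ku=T^1(uz,u\Psi z)$ is then nonzero. Its top symbol is nonzero on an open set, and hence at some $x\in M_0\cap W$. At this point, $r_m(K)\ge b_m$ by Lemma 2.3.

Adjoin $F$ to sufficiently many basic relations. The resulting linearization is

$$T(v,v')=\big(T_fv-T_hv',\;T^1(v,v')\big).$$

Project its space of $m$-jets at $x$ to the first component. The image has dimension at least $Nb_m$, by (2.3). By Lemma 2.5, the kernel contains the jets of $T(uz,u\Psi z)=(0,Ku)$. Thus $r_m(T)\ge(N+1)b_m$ for all $m$, contrary to Lemma 2.4. ∎

**Lemma 2.7.** *The derivations $\delta_v$ commute on $\widehat{\mathcal B}/\widehat{\mathcal I}$.*

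*Proof.* The vector field $[\delta_v,\delta_w]$ kills every $y_I$. It sends $y'_I$ to $D^I\kappa(v,w)$, where

$$\kappa(v,w)=(\delta_v\psi)w-(\delta_w\psi)v.$$

This is a bilinear differential operator with coefficients in $\mathcal B$. It is enough to show that $\kappa$ vanishes along $(f,h)$ for all $v$ and $w$, since its coefficients then lie in $\mathcal I$.

Apply the commutator to the basic relations. Lemma 2.6 gives $T_h\kappa(v,w)=0$ along $(f,h)$. Fix $w$ and a constant vector $z$, and write

$$\Psi^{-1}\kappa(uz,w)=\sum_j(K_ju)\,v_j$$

in the frame of (2.2), with scalar differential operators $K_j$. Then $\sum_jT_f\big((K_ju)v_j\big)=0$ for all $u$.

Suppose that some $K_j$ is nonzero, and let $d=\max_j(\operatorname{ord}K_j+d_j)$. Take the order $d$ symbol of the last identity. At some point of $W$, it is a nontrivial dependence among the columns of $\sigma_\eta$, with coefficients polynomial in $\eta$. This contradicts (R1). ∎

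*Proof of Proposition 2.1.* For vector functions $w_1,\dots,w_j$ on $W$, put

$$\Psi_j(w_1,\dots,w_j)=\big(\delta_{w_1}\cdots\delta_{w_j}y'\big)\big|_{(f,h)}.$$

In particular, $\Psi_0=h$ and $\Psi_1=\Psi$. This expression is $C^\infty(W)$-linear in $w_j$, because $\delta_{w_j}y'=\psi w_j$. It is symmetric by Lemma 2.7. It is therefore $C^\infty(W)$-linear in every argument, and is given by a symmetric multilinear map $\Psi_j(x)$ depending smoothly on $x$.

Since $\Psi\,\partial_if=\partial_ih$, the chain rule shows that

$$(\delta_{\partial_if}F)|_{(f,h)}=\partial_i\big(F|_{(f,h)}\big)\qquad\text{for } F\in\mathcal B.$$

Apply this to the components of $\delta_{w_1}\cdots\delta_{w_j}y'$, with the $w$'s taken from the standard basis. We obtain

$$\partial_i\Psi_j=\Psi_{j+1}(\partial_if,\,\cdot\,). \tag{2.5}$$

Shrink $W$ and choose a subspace $Z\subset\mathbb R^N$ such that $(x,z)\mapsto f(x)+z$ is a diffeomorphism near $W\times0\subset W\times Z$. By Borel's lemma, there is a smooth map $\varphi$ such that $\varphi(f(x)+z)$ has the Taylor series

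$$\sum_{j\ge0}\frac1{j!}\Psi_j(x)(z,\dots,z)$$

in $z$. In particular, $\varphi\circ f=h$.

We claim that $d^j\varphi(f(x))=\Psi_j(x)$ for all $j$, and argue by induction. On tuples of vectors from $Z$, the equality holds by construction. On tuples containing some $\partial_if$, it follows by differentiating the previous case and using (2.5). This proves the claim. As $\Psi_1$ is invertible, $\varphi$ is a local diffeomorphism.

Now consider the path of pairs $\big(f+tv,\ \varphi\circ(f+tv)\big)$. The $j$th derivative at $t=0$ of any jet coordinate along this path equals $\delta_v^j$ of that coordinate, evaluated along $(f,h)$. This follows from the claim and from the commutation of $\delta_v$ with total derivatives. By the chain rule, the same equality holds for every element of $\mathcal B$.

Lemma 2.6 therefore shows that each $F_\xi$ vanishes to infinite order in $t$ along the path. At a given $x$, the vectors $v(x)$ and $dv_x(\xi)$ are arbitrary. Hence $L-\varphi^*L'$ vanishes to infinite order at $df_x(\xi)$. This holds for rational $\xi\ne0$, and so for all $\xi\neq0$ by continuity. ∎

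## 3. Verifying the condition

The rank of $p$ depends only on $(y,\ell)$ and is lower semicontinuous. So (R0) holds on a dense open set of 1-jets. We fix such a 1-jet and let the second derivative $A$ vary in

$$\mathbb A=S^2(\mathbb C^n)^*\otimes\mathbb C^N.$$

The function $e(w)$ is affine in $A$, with linear part $B_\xi(w,A(\xi,\xi))$. The real points outside a proper algebraic subset of $\mathbb A$ are dense among all real points. It therefore suffices to check (R1) and (R2) for general complex $A$.

**Lemma 3.1.** *Suppose that for every nonzero $w\in E\otimes\mathbb C$, the linear map $A\mapsto B_\xi(w,A(\xi,\xi))$ has rank at least $N+1$. Then* (R1) *holds for general $A$.*

*Proof.* Consider the variety of triples

$$(\eta,[v:w],A)\in(\mathbb C^n\setminus0)\times\mathbb P^{N-1}\times\mathbb A$$

with $\sigma_\eta(v,w)=0$. On this variety $w\ne0$, because multiplication by $\langle\eta,\xi\rangle$ is injective and $p$ is injective on $C$.

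For fixed $\eta$ and $[v:w]$, the admissible $A$ form either the empty set or an affine space of codimension at least $N+1$. So the variety has dimension at most

$$n+(N-1)+\dim\mathbb A-(N+1)=\dim\mathbb A+n-2.$$

Its fibre over a general $A$ has dimension at most $n-2$. Hence so does the set of $\eta$ for which $\sigma_\eta$ is not injective. ∎

*Proof of Theorem 1.1(a).* For a dense open set of 1-jets, $B_\xi$ is nonsingular at some $\xi^0$ with $\xi^0_1\ne0$. Fix such a 1-jet satisfying (R0).

Given $w\ne0$, choose $z$ with $B_{\xi^0}(w,z)\ne0$. For a quadratic form $q$, the choice $A=qz$ gives the function $q(\xi)B_\xi(w,z)$, which is nonzero unless $q=0$. So the rank in Lemma 3.1 is at least $s\ge N+1$, and (R1) holds for general $A$.

We turn to (R2). Differentiating $p(w)=0$ with respect to $\xi$ gives $B_{\xi^0}(w,\ell\,\cdot)=0$. Hence $\dim E\le N-n\le s-n-1$, and

$$n\dim E\le ns-n(n+1)=(n-2)s. \tag{3.1}$$

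Assume (R1), so that $e$ is injective on $E$. Let $(w_1,\dots,w_n)$ be a nonzero solution of the equations in (R2). Then $w_1\ne0$. The $w_j$ are in fact linearly independent, since $\sum c_jw_j=0$ implies $(\sum c_j\xi_j)\,e(w_1)=0$.

Now fix any independent $w_1,\dots,w_n\in E\otimes\mathbb C$, and choose $z_j$ with $B_{\xi^0}(w_i,z_j)=\delta_{ij}$. Restrict the linear part of the equations in (R2) to

$$A=q_2z_2+\dots+q_nz_n,$$

where the $q_j$ are quadratic forms. This linear part multiplies $(q_2,\dots,q_n)$ by the matrix

$$\big(\xi_1B_\xi(w_i,z_j)-\xi_iB_\xi(w_1,z_j)\big)_{2\le i,j\le n}.$$

At $\xi^0$, this matrix is $\xi_1^0$ times the identity, so it is invertible nearby. The equations thus impose at least $(n-1)s$ independent conditions on $A$. By (3.1), the tuples $(w_j)$ depend on fewer parameters than that. So a general $A$ admits no such tuple, and (R2) holds. Proposition 2.1 now applies. ∎

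*Proof of Theorem 1.1(b).* Let $S^j$ be the space of forms of degree $j$ in $\xi$, and let $\theta_1,\dots,\theta_N\in S^1$ be the components of $\ell$. Then

$$p(v)=k\sum_av_a\theta_a^{k-1},\qquad e(v)=k(k-1)\sum_av_a\theta_a^{k-2}A_a,$$

with $A_a\in S^2$. Powers of linear forms span $S^{k-1}$. So for general $\ell$, any $\min(N,\dim S^{k-1})$ of the forms $\theta_a^{k-1}$ are independent.

If $N\le\dim S^{k-1}$, then $E=0$ and the jet is regular for every $A$.

Otherwise, $p$ maps onto $S^{k-1}$, and every nonzero $w\in E\otimes\mathbb C$ has more than $\dim S^{k-1}$ nonzero entries. The corresponding powers $\theta_a^{k-1}$ span $S^{k-1}$. Taking $A_a=\theta_a\lambda_a$, with arbitrary linear forms $\lambda_a$, shows that $A\mapsto e(w)$ maps onto $S^k\otimes\mathbb C$. Since $\dim S^k\ge N+1$, Lemma 3.1 gives (R1) for general $A$.

Suppose that $\xi_1e(w_j)=\xi_je(w_1)$ for all $j$. Since $n\ge2$, there is $g\in S^{k-1}$ with $e(w_j)=\xi_jg$. Write $g=p(v)$ with $v\in C$. Then $\sigma_\eta(v,\sum\eta_jw_j)=0$ for every $\eta$. By (R1), all the $w_j$ vanish. So (R2) holds, and Proposition 2.1 applies. ∎

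*Remark 3.2.* If $L$ is a form of degree $k$ on each tangent space, then $\sigma_\eta$ takes values in $S^k\otimes\mathbb C$. For $N>\dim S^k$, it is never injective. For $N=\dim S^k$ and $p\neq0$, its determinant vanishes on a hypersurface or identically. Thus, for metrics and for sums of powers, Theorem 1.1 covers the entire range in which the condition can hold.

On the other hand, every jet with $E=0$ is regular. If $p$ is injective on a dense set of 1-jets, Proposition 2.1 therefore gives generic rigidity with no bound on $N$.

## 4. Rigidity in specific ambient spaces

### 4.1. Pseudo-Riemannian manifolds

*Proof of Corollary 1.2.* Fix a torsion-free connection on $M$. The 2-jets for which

$$(df,\nabla df)\colon T_xM\oplus S^2T_xM\to T_{f(x)}Y$$

is not surjective form a closed stratified set of codimension at least $n+s-N+1>n$. By Thom's transversality theorem [11], a generic $f$ avoids this set at every point. Let $f$ also satisfy the conclusion of Theorem 1.1(a).

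On a dense open subset of $U$, we have locally $h=\varphi\circ f$. The Lagrangians are quadratic, so the whole tensor $\varphi^*G'-G$ vanishes to infinite order along the submanifold. Hence $\Psi=d\varphi\circ f$ is a parallel isometry and matches all covariant derivatives of the curvature. It also satisfies

$$\Psi\circ(df,\nabla df)=(dh,\nabla dh).$$

Composing this identity with a smooth right inverse of $(df,\nabla df)$ shows that the local maps $\Psi$ agree and extend smoothly to $U$. All the stated identities extend by continuity. This proves (1).

For (2) and (3) we use two classical facts about analytic connections [12, Chapter VI, §§6–7].

- A linear isometry of tangent spaces that matches all covariant derivatives of the curvature is the differential of a local isometry.
- A local isometry between connected, simply connected, complete analytic manifolds extends to a global one.

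Let $\varphi$ be the isometry obtained in this way from $\Psi_x$. The pairs $(h,\Psi)$ and $(\varphi\circ f,\,d\varphi\circ f)$ agree at $x$. Along any curve from $x$, both solve the ordinary differential equations $dh=\Psi\,df$ and $\nabla\Psi=0$. So they coincide near $x$, and on all of $U$ in case (3). ∎

**Example 4.1 (Infinite order cannot be improved).** Let $Y=\mathbb R^N$ be Euclidean, with $N>n$. Choose open balls $B_i$ with disjoint closures, dense union, and radii satisfying $\sum\rho_i<\infty$. On the ball $B_i$ with centre $c_i$, put

$$u(y)=\epsilon_i\exp\big(-1/(\rho_i^2-|y-c_i|^2)\big),$$

and put $u=0$ elsewhere. If the $\epsilon_i>0$ decrease fast enough, then $u$ is smooth. Let $Y'$ be $\mathbb R^N$ with the metric $e^{2u}|dy|^2$.

No nonempty open subset of $Y'$ is flat. Otherwise, by analyticity, some ball $B_i$ would be flat. Then $e^{(N-2)u/2}$ would be harmonic on $B_i$ and equal to $1$ on its boundary. This is impossible, since $u>0$ inside.

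Now let $f\colon M\to Y$ be any immersion, and let $K\subset M$ be compact. The translations $c$ for which $f(K)+c$ meets $B_i$ form a set of volume $O(\rho_i^{N-n})$. These volumes have a finite sum, so some translate of $f(K)$ avoids every ball. On the interior of $K$, the immersion $h=f+c$ into $Y'$ induces the same metric as $f$. Yet there is no local isometry from $Y$ to $Y'$.

### 4.2. Normed spaces and sums of powers

*Proof of Corollary 1.3.* In case (1), let $L$ and $L'$ be the squares of the norms. The Hessian of $L$ is positive definite at a point where the unit ball touches a circumscribed Euclidean sphere centred at $0$. By analyticity, $L$ is nondegenerate. So Theorem 1.1 applies in both cases.

In both cases, the group of linear maps preserving $L$ is compact. This is clear for a norm. In case (2), the Hessian determinant of $L$ is a multiple of $\prod\dot y_a^{k-2}$. The group therefore consists of the permutations combined with signs $\varepsilon_a$ satisfying $\varepsilon_a^k=1$.

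Let $h=\varphi\circ f$ near a point $x$ of the dense open set given by Theorem 1.1, and put $\Psi=d\varphi(f(x))$. The function

$$L'\big(d\varphi(y)\dot y\big)-L(\dot y)$$

vanishes to infinite order at a point over $y=f(x)$. This function and its $y$-derivatives are analytic in $\dot y$ on the connected set $\mathbb R^N\setminus0$. Consequently $L'\circ\Psi=L$, and

$$dL(\dot y)\,S_w\dot y=0\quad\text{for all } w\text{ and }\dot y\neq0,\qquad\text{where } S_w=\Psi^{-1}d^2\varphi(w,\cdot).$$

So the $S_w$ lie in the Lie algebra of the compact group above. They are therefore skew-symmetric for a common inner product. The trilinear form $\langle S_wu,z\rangle$ is symmetric in $(w,u)$ and skew in $(u,z)$, so it vanishes. Thus $d^2\varphi=0$ along the submanifold, and $\Psi$ is locally constant on a dense open subset of $U$.

It remains to see that the constant is the same everywhere. By transversality, for $m$ large, the derivatives of a generic $f$ of orders $1$ to $m$ span $\mathbb R^N$ at every point. The identities $\partial^Ih=\Psi\,\partial^If$, for $1\le|I|\le m$, then extend $\Psi$ smoothly to $U$. Its differential vanishes on a dense set, and $U$ is connected. So $\Psi$ is constant, and $h=\Psi f+c$ with $L'\circ\Psi=L$. This proves both statements. ∎

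## 5. Conclusions

A rank condition on 2-jets suffices for generic rigidity. It holds below the Janet dimension in every Riemannian, pseudo-Riemannian and Finsler manifold. It also holds for sums of $k$th powers of exact forms throughout the overdetermined range.

Three questions are not addressed here. First, our set of rigid immersions is residual, and we do not know for which ambient spaces it contains a dense open set. Second, the proof differentiates $h$ arbitrarily often, and it would be useful to know how many derivatives are really needed. Third, we assumed $\dim Y'\le\dim Y$. For a larger Finsler target, one may ask when every solution of (1.1) extends, to infinite order, to an isometric immersion of $Y$ into $Y'$.
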